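\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
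\newcommand\sK{{\mathcal K}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sS{{\mathcal S}}
\newcommand\sV{{\mathcal V}}
\newcommand\sW{{\mathcal W}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}

\begin{document}

\title{Singularities of moduli spaces of rank 2 sheaves on a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $Y$ be a projective scheme. We extend Kleppe's comparison of the scheme
structures in the Serre correspondence to any distinguished triangle of bounded
complexes of coherent sheaves on $Y$. If $Y$ is a smooth threefold of
characteristic zero, we deduce that the deformation space of \emph{every}
complex is, up to smooth factors, a local moduli scheme of stable rank $2$
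vector bundles, and also a local Hilbert scheme of smooth connected curves.
This includes the nilpotent structure, and no cohomology group is assumed to
vanish. On $\pp^3$ all these singularities occur already for smooth curves and
for stable reflexive sheaves of rank $2$ whose deficiency module has diameter
three. They are exactly the singularities of the matrix equations
$B_iA_j=B_jA_i$, $0\le i<j\le 3$. Diameter two does not suffice.
\end{abstract}

\section{Introduction and Main Results}

Let $Y$ be a projective scheme over an algebraically closed field $k$, and let
$D(Y)$ be its bounded derived category of coherent sheaves. An object $\sK$ of
$D(Y)$ has a local deformation functor $\Def_\sK$ with a hull $O_\sK$. For a
stable sheaf, $O_\sK$ is the completed local ring of the moduli scheme. Two
complete local $k$-algebras have the same \emph{singularity type}, written
$\Lambda\sim\Lambda'$, if
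$$\Lambda[[x_1,\dots,x_m]]\simeq\Lambda'[[y_1,\dots,y_n]]$$
for some $m,n\ge 0$. Consider an extension
\begin{equation}\label{serre}
0\to\sO_Y\xrightarrow{\ \sigma\ }\sF\to\sI_{X}\otimes\sL\to0
\end{equation}
where $\sL$ is invertible and $X\subset Y$ has codimension $2$. Kleppe
\cite[Thm.~1]{K1} treats the case where $X$ and $Y$ are locally Cohen--Macaulay,
$H^0(\sO_Y)=k$ and $H^1(\sO_Y)=H^2(\sO_Y)=0$. His theorem says that the
deformation functor of $(\sF,\sigma)$ is smooth over $\Def_\sF$ if $H^1(\sF)=0$,
and smooth over the local Hilbert functor of $X$ if $\Ext^2(\sF,\sO_Y)=0$. When
both groups vanish, $\sF$ and $X$ therefore have the same singularity type.

In this paper we show that, on a threefold, rank $2$ sheaves and curves account
for the singularity types of all objects of $D(Y)$. We start from the following
general form of Kleppe's theorem. Put
$$\chi_m(\sA,\sB)=\sum_{i\le m}(-1)^i\ext^i(\sA,\sB),\qquad
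\delta(\sK)=\dim O_\sK-\chi_0(\sK,\sK).$$

\begin{theorem}\label{cone}
Let $Y$ be any projective scheme, let
$\sA\xrightarrow{\sigma}\sB\to\sC\to\sA[1]$ be a distinguished triangle in
$D(Y)$, and let $\Def_\sigma$ be the functor which deforms $(\sA,\sB,\sigma)$.
Then
\begin{itemize}
\item[\rm(i)] $p:\Def_\sigma\to\Def_\sA\times\Def_\sB$ is smooth if
$\Ext^1(\sA,\sB)=0$, and
\item[\rm(ii)] $q:\Def_\sigma\to\Def_\sC$ is smooth if $\Ext^2(\sB,\sA)=0$.
\end{itemize}
If both groups vanish, then $O_\sC\sim O_\sA\widehat\otimes O_\sB$ and
$$\delta(\sC)=\delta(\sA)+\delta(\sB)+\chi_0(\sA,\sB)+\chi_1(\sB,\sA).$$
\end{theorem}

For the triangle \eqref{serre}, these are Kleppe's two vanishing conditions
(see Corollary~\ref{corserre}). The general form can be iterated, and on a
threefold one can arrange that the two groups vanish at every step. This leads
to a statement with no vanishing hypothesis.

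\begin{theorem}\label{threefold}
Let $Y\subset\pp^n$ be a smooth connected projective threefold whose Picard
scheme is smooth, as it always is in characteristic zero. Let $\sK$ be any
object of $D(Y)$.
\begin{itemize}
\item[\rm(a)] There is a smooth connected curve $X\subset Y$ with
$\widehat O_{\Hilb(Y),(X)}\sim O_\sK$.
\item[\rm(b)] If $\operatorname{char}k\ne2$, there is a $\mu$-stable vector
bundle $\sF$ of rank $2$ on $Y$, with trivial determinant, such that
$O_\sF\sim O_\sK$.
\end{itemize}
\end{theorem}

In (b) the assumption on the Picard scheme is necessary (Remark~\ref{pic}).

Several special cases of this mechanism are known. Besides \cite{K1}, we mention
Vermeire's comparison of reflexive sheaves and curves on threefolds \cite{Ve}.
Joyce and Song \cite[Thm.~5.3]{JS} pass from coherent sheaves on a Calabi--Yau
manifold to vector bundles of large rank by taking syzygies. Fantechi and
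Mir\'o-Roig \cite{FM} show, for simple bundles and $H^1(\sO_Y)=0$, that the
syzygy construction gives open embeddings of moduli spaces under similar
vanishing conditions. Our reduction from complexes to bundles is the same idea.
For deformations of morphisms of sheaves see also \cite{ILM}. The descent to
rank $2$ uses monads of the shape which defines Ein's generalized null
correlation bundles \cite{Ein}. Particular singular moduli spaces of rank $2$
bundles on $\pp^3$ are constructed in \cite{AO} and \cite{Ra}.

Our main application concerns $\pp^3$ and the deficiency module
$M=H^1_*(\sF)$. If $M$ has diameter one, obstructedness can be read off from
four graded Betti numbers \cite[Thm.~2]{K1}; see \cite{K2}, \cite{K3} for
curves. One might expect the singularities to become gradually worse as the
diameter grows. In fact they are all present in diameter three. For positive
integers $a,b,c$, let $Z(a,b,c)$ be the affine scheme of tuples consisting of
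$b\times a$ matrices $A_0,\dots,A_3$ and $c\times b$ matrices $B_0,\dots,B_3$
which satisfy
\begin{equation}\label{matrix}
B_iA_j=B_jA_i\qquad(0\le i<j\le3).
\end{equation}

\begin{theorem}\label{three}
For a complete local $k$-algebra $\Lambda$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Lambda\sim O_\sK$ for some $\sK\in D(\pp^3)$.
\item[\rm(ii)] $\Lambda\sim\widehat O_{Z(a,b,c),z}$ for some $a,b,c$ and some
closed point $z$.
\item[\rm(iii)] $\Lambda\sim\widehat O_{\Hilb(\pp^3),(X)}$ for a smooth
connected curve $X$ with $\diam H^1_*(\sI_X)=3$.
\item[\rm(iv)] $\Lambda\sim O_\sF$ for a stable reflexive sheaf $\sF$ of rank
$2$ on $\pp^3$ with $\diam H^1_*(\sF)=3$.
\end{itemize}
In {\rm(iv)} one may prescribe $c_1(\sF)\in\{-1,0\}$. If
$\operatorname{char}k=0$, the number $3$ is optimal: some $\Lambda$ satisfying
{\rm(i)} occurs for no curve and no reflexive sheaf of diameter at most $2$.
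\end{theorem}

For instance, every singularity of the Hilbert scheme of points of
$\mathbb A^3$, and of the scheme of commuting triples of matrices, occurs at a
smooth space curve of diameter three (Example~\ref{examples}).

The scheme $Z(a,b,c)$ parametrizes graded modules of diameter three. Encoding a
sheaf by finitely many degrees of its module of sections is a familiar device
\cite{AK}, \cite{BCHR}. In the other direction, Martin-Deschamps and Perrin
\cite{MDP} showed that the strata of the Hilbert scheme on which the cohomology
is constant are smooth over the moduli of Rao modules. To get the singularity of
the whole Hilbert scheme, we move a three-term Beilinson complex by one place in
the exceptional collection and use the bundle which this frees. Optimality
follows from Proposition~\ref{arcs}, which also confirms the conjecture made at
the end of \cite[\S3]{K1}.

We do not determine which singularity types satisfy the conditions of
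Theorem~\ref{three}. In particular we do not assert Murphy's law in the sense of
Vakil \cite{Va}. Over $k$, our theorems show that this is one and the same
question for complexes, smooth curves, rank $2$ sheaves and the equations
\eqref{matrix}. We also leave Theorem~\ref{threefold}(b) open in characteristic
two.

\subsection{Notations and terminology}

The characteristic of $k$ is arbitrary unless it is specified. We write $h^i$,
$\hom$ and $\ext^i$ for dimensions, and $H^i(\sK)$ for hypercohomology. On
$\pp^3$ we put $R=k[X_0,\dots,X_3]$, $\fm=(X_0,\dots,X_3)$ and
$H^i_*(\sK)=\bigoplus_vH^i(\sK(v))$. The groups ${}_0\!\Hom_R$ and
${}_0\!\Ext^i_R$ are the parts of degree zero. A non-zero graded module of
finite length with lowest degree $i$ and highest degree $j$ has \emph{diameter}
$j-i+1$; the zero module has diameter $0$. Curves are locally Cohen--Macaulay
and of pure dimension one. A \emph{split} bundle is a direct sum of line
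bundles.

For $Y$ smooth, $\sK^\vee$ is the derived dual of $\sK\in D(Y)$. We say that
$\sK$ has \emph{amplitude in} $[a,b]$ if $\sK\otimes^Lk(y)$ has cohomology only
in these degrees for every closed point $y$. Equivalently, $\sK$ is represented
by a complex of vector bundles placed in these degrees. On a smooth threefold,
reflexive sheaves and ideal sheaves of curves have amplitude in $[-1,0]$.

Functors are defined on local artinian $k$-algebras $(S,\fm_S)$ with residue
field $k$, and smoothness and hulls are meant as in \cite{Sc}. If $D\to D'$ is a
smooth morphism of functors with hulls, the hull of $D$ is a power series ring
over that of $D'$. For a stable sheaf, the hull is the completed local ring of
the moduli scheme by \cite[Thm.~4.5.1]{HL}. For a line bundle on a smooth
connected $Y$, it is the completed local ring $O_{\rm Pic}$ of the Picard scheme
at the origin.

\section{The scheme structure in a distinguished triangle}

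In this section we prove Theorem~\ref{cone} and specialize it to the Serre
correspondence. We deform a complex by deforming the differential of an
injective resolution, cf.\ \cite{ELO}, and we begin with the facts we need about
this.

Let $\fa$ be an associative differential graded (dg) $k$-algebra with
$h^1(\fa)<\infty$. Put
$$\Def_\fa(S)=\{x\in\fa^1\otimes\fm_S\mid dx+x^2=0\}\big/(1+\fa^0\otimes\fm_S),$$
where $g\cdot x=gxg^{-1}-(dg)g^{-1}$. The set of solutions and the group both
commute with fibre products of rings, and the group functor is smooth. Hence
Schlessinger's conditions hold, and $\Def_\fa$ has a hull with tangent space
$H^1(\fa)$.

\begin{lemma}\label{criterion}
Let $f:\fa\to\fb$ be a morphism of dg algebras which is surjective on $H^1$ and
injective on $H^2$. Then $\Def_\fa\to\Def_\fb$ is smooth.
\end{lemma}

\begin{proof}
Let $T\to S$ be a surjection whose kernel $\fn$ is killed by $\fm_T$. Let $x_S$
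and $y_T$ be solutions in $\fa$ and $\fb$ with the same image in $\Def_\fb(S)$.
After lifting a group element we may assume that $y_T$ reduces to $f(x_S)$.
Lift $x_S$ to $x\in\fa^1\otimes\fm_T$. Then $dx+x^2$ is a cocycle in
$\fa^2\otimes\fn$, and its image is the coboundary $d(f(x)-y_T)$. So it is a
coboundary, and we may correct $x$ to a solution. Now $f(x)-y_T$ is a cocycle in
$\fb^1\otimes\fn$. Write it as $f(z)+dw$ with $z\in\fa^1\otimes\fn$ a cocycle
and $w\in\fb^0\otimes\fn$. Then $x-z$ is a solution lifting $x_S$, and
$f(x-z)=(1-w)\cdot y_T$.
\end{proof}

For $\sK\in D(Y)$, choose a bounded below complex $I$ of injective sheaves
representing $\sK$, and put $\Def_\sK=\Def_{\End^\bullet(I)}$. This functor is
unchanged by shifts and by twists with line bundles.

For a chain map $s:L\to J$, let $C(s)=J\oplus L[1]$ be its cone. Let
$\fp(s)\subset\End^\bullet(C(s))$ be the dg subalgebra of endomorphisms which map
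$J$ into $J$. A solution of $dx+x^2=0$ in $\fp(s)$ consists of deformations of
the differentials of $L$ and $J$, together with a deformation of $s$ to a chain
map between the deformed complexes. If $s$ is a map of injective resolutions
representing $\sigma$, we put $\Def_\sigma=\Def_{\fp(s)}$.

We call $\xi\in\Ext^1(\sK,\sK)$ \emph{integrable} if it is the tangent vector of
a local homomorphism $O_\sK\to k[[t]]$.

\begin{lemma}\label{explicit}
The ring $O_\sK$ does not depend on $I$. If $\sK$ is a sheaf, it is the hull of
the functor of flat deformations. Moreover, let $(L,d)$ be a bounded complex of
coherent sheaves representing $\sK$.
\begin{itemize}
\item[\rm(a)] If $(d+tx_1+t^2x_2+\cdots)^2=0$ with $x_i\in\End^1(L)$, then the
class of $x_1$ in $\Ext^1(\sK,\sK)$ is integrable.
\item[\rm(b)] If $\Ext^n(L^i,L^j)=0$ for all $n>0$ and all $i,j$, then $O_\sK$
has the singularity type of the scheme $\{d'\in\End^1(L)\mid d'^2=0\}$ at $d$.
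\end{itemize}
\end{lemma}

\begin{proof}
Let $s:L\to I$ be a quasi-isomorphism. The surjection
$\fp(s)\to\End^\bullet(L[1])$ has the acyclic kernel $\Hom^\bullet(C(s),I)$. By
Lemma~\ref{criterion}, a formal family of differentials on $L$ lifts to
$\Def_{\fp(s)}$. It then maps to $\Def_\sK$ and lifts to the hull. This gives
(a).

The kernel of the surjection $\fp(s)\to\End^\bullet(I)$ is
$\Hom^\bullet(L[1],C(s))$. It is acyclic if
$\End^\bullet(L)\to\Hom^\bullet(L,I)$ is a quasi-isomorphism, and then
$\End^\bullet(L)$ and $\End^\bullet(I)$ give the same hull. This applies when
$L$ is replaced by a second injective resolution. It also applies in (b), where
the formal completion of the scheme of differentials is smooth over
$\Def_{\End^\bullet(L)}$.

Finally, let $I^0\to I^1\to\cdots$ resolve a sheaf. Then
$x\mapsto\sH^0(I\otimes S,d+x)$ maps $\Def_\sK$ to the functor of flat
deformations, bijectively on tangent spaces. Let $T\to S$ and $\fn$ be as above.
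For any $T$-flat sheaf $\sG$ on $Y\times T$ we have
$$\Ext^1_{Y\times T}(\sG,I^j\otimes\fn)=\Ext^1_Y(\sG\otimes_Tk,I^j)\otimes\fn=0.$$
So, given a flat lifting of $\sH^0(I\otimes S,d+x)$ to $T$, we can lift its
embedding into $I^0\otimes S$. The lifted map is injective with flat cokernel,
and we continue with this cokernel and $I^1$. Thus the whole resolution lifts,
and the morphism of functors is smooth.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{cone})]
Represent $\sigma$ by a map $s:I\to J$ of injective resolutions and put
$\fp=\fp(s)$. Then $C(s)$ is an injective resolution of $\sC$. We have exact
sequences of complexes
\begin{gather}
0\to\Hom^\bullet(I[1],J)\to\fp\to\End^\bullet(I[1])\times\End^\bullet(J)\to0,
\label{seqp}\\
0\to\fp\to\End^\bullet(C(s))\to\Hom^\bullet(J,I[1])\to0.\label{seqq}
\end{gather}
The two maps out of $\fp$ are morphisms of dg algebras, and they define $p$ and
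$q$. The group $H^2$ of the kernel in \eqref{seqp} is $\Ext^1(\sA,\sB)$. The
group $H^1$ of the cokernel in \eqref{seqq} is $\Ext^2(\sB,\sA)$. If one of these
vanishes, the corresponding morphism is surjective on $H^1$ and injective on
$H^2$. Lemma~\ref{criterion} now gives (i) and (ii).

Suppose that both vanish. The hull of $\Def_\sigma$ is then a power series ring
over $O_\sC$ and over $O_\sA\widehat\otimes O_\sB$. In particular the number
$e(\sK)=\ext^1(\sK,\sK)-\dim O_\sK$ satisfies $e(\sC)=e(\sA)+e(\sB)$. In the
cohomology sequences of \eqref{seqp} and \eqref{seqq}, the connecting maps from
degree $1$ to degree $2$ are zero. Therefore
$$\chi_1(\sC,\sC)=\chi_1(\sA,\sA)+\chi_1(\sB,\sB)-\chi_0(\sA,\sB)-\chi_1(\sB,\sA).$$
Since $\delta(\sK)=-\chi_1(\sK,\sK)-e(\sK)$, the dimension formula follows.
\end{proof}

To return to the Hilbert scheme we use the following well-known fact.

\begin{lemma}\label{ideal}
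Let $Y$ be smooth and connected, and let $X\subset Y$ be any closed subscheme of
codimension at least $2$. Then
$O_{\sI_X}\simeq\widehat O_{\Hilb(Y),(X)}\widehat\otimes O_{\rm Pic}$.
\end{lemma}

\begin{proof}
Let $j:U=Y\setminus X\to Y$ be the inclusion. A flat deformation $\sG$ of
$\sI_X$ over $S$ has finite locally free resolutions. So it has a determinant
$\sN$, which is an invertible sheaf equal to $\sG$ on $U$ \cite{KM}. Since
$Y\times S$ is Cohen--Macaulay, $\sN=j_*j^*\sG$. The natural map $\sG\to\sN$
reduces to $\sI_X\subset\sO_Y$ modulo $\fm_S$, so it is injective with flat
cokernel. Hence $\sG=\sI_{X_S}\otimes\sN$ for a flat deformation $X_S$ of $X$.
This construction is inverse to $(X_S,\sN)\mapsto\sI_{X_S}\otimes\sN$.
\end{proof}

Theorem~\ref{cone} and Lemma~\ref{ideal} give at once

\begin{corollary}\label{corserre}
Let $Y$ be smooth and connected with smooth Picard scheme. Consider an extension
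\eqref{serre} with $X$ any subscheme of codimension at least $2$, and suppose
$H^1(\sF)=\Ext^2(\sF,\sO_Y)=0$. Then $\widehat O_{\Hilb(Y),(X)}\sim O_\sF$ and
$$\dim_{(X)}\Hilb(Y)=\dim O_\sF-\hom(\sF,\sF)+h^0(\sF)+\hom(\sF,\sO_Y)
-\ext^1(\sF,\sO_Y).$$
\end{corollary}

\section{Smooth curves and bundles of rank 2 on a threefold}

In this section $Y$ is as in Theorem~\ref{threefold}, so that
$O_{\rm Pic}\sim k$. If $\sE$ is a vector bundle and $i=1,2$, then
$H^i(\sE(n))=0$ for $|n|\gg0$, by Serre vanishing and duality. We use this
repeatedly. The first step is to replace a complex by a bundle.

\begin{lemma}\label{shorten}
Let $\sK\in D(Y)$ have amplitude in $[a,0]$, where $a\le-1$. Then there are
objects $\sK=\sK_0,\sK_1,\dots,\sK_m$ and distinguished triangles
$$\sO_Y(-n_j)\to\sK_{j-1}\to\sK_j\to\sO_Y(-n_j)[1]\qquad(1\le j\le m)$$
such that $\sK_m$ has amplitude in $[a,-1]$ and
$$\Ext^1(\sO_Y(-n_j),\sK_{j-1})=\Ext^2(\sK_{j-1},\sO_Y(-n_j))=0 .$$
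\end{lemma}

\begin{proof}
For $n\gg0$ we have $H^i(\sK(n))=H^0(\sH^i(\sK)(n))$ for all $i$, and similarly
for $\sK\otimes\omega_Y$. Since $\sH^1(\sK)=0$ and $\dim Y=3$, we get
$$\Ext^1(\sO_Y(-n),\sK)=0,\qquad
\Ext^2(\sK,\sO_Y(-n))\simeq H^1(\sK(n)\otimes\omega_Y)^*=0 .$$
If $\sH^0(\sK)\neq0$, choose a morphism $\sO_Y(-n)\to\sK$ which is non-zero on
$\sH^0$, and let $\sK_1$ be its cone. It has amplitude in $[a,0]$, and
$\sH^0(\sK_1)$ is a proper quotient of $\sH^0(\sK)$. Repeat this. As
$\sH^0(\sK)$ is noetherian, we arrive at $\sH^0(\sK_m)=0$. Then $\sK_m$ has
amplitude in $[a,-1]$.
\end{proof}

\begin{proposition}\label{bundle}
For every $\sK\in D(Y)$ there is a vector bundle $\sE$ of rank at least $2$ with
$O_\sE\sim O_\sK$.
\end{proposition}

\begin{proof}
By Theorem~\ref{cone}, the steps of Lemma~\ref{shorten} preserve the singularity
type. Shifting and using induction on the length of the amplitude, we reach a
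vector bundle $\sE$, possibly zero. To raise its rank, apply Theorem~\ref{cone}
to the zero map $\sO_Y(-n)[-1]\to\sE$, whose cone is $\sE\oplus\sO_Y(-n)$. The
two groups to be checked are $H^2(\sE(n))$ and $H^1(\sE^\vee(-n))$, and they
vanish for $n\gg0$.
\end{proof}

\begin{proposition}\label{curve}
Let $\sE$ be a vector bundle of rank $r\ge2$, let $n\gg0$, and put
$\sL=\bigoplus_{i=1}^{r-1}\sO_Y(-in)$ and $\sN=\det\sE\otimes\det\sL^{-1}$. A
general map $\sL\to\sE$ gives an exact sequence
\begin{equation}\label{bourbaki}
0\to\sL\to\sE\to\sI_X\otimes\sN\to0
\end{equation}
in which $X$ is a smooth connected curve and
$\widehat O_{\Hilb(Y),(X)}\sim O_\sE$.
\end{proposition}

\begin{proof}
The bundle $\sL^\vee\otimes\sE(-1)$ is globally generated, so the sections of
$\sL^\vee\otimes\sE$ generate its $1$-jets at every point. A general section is
then transversal to the rank strata, in any characteristic (cf.\ \cite{Km}). The
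strata of corank one and two have codimension $2$ and $6$. Hence the degeneracy
locus $X$ is empty or a smooth curve, and the Hilbert--Burch theorem gives
\eqref{bourbaki}. For $i=0,1$ and $n\gg0$ we have
$$H^i(\sE\otimes\sN^{-1})=H^{i+1}(\sL\otimes\sN^{-1})=0 .$$
Thus $H^0(\sI_X)=H^1(\sI_X)=0$ and $h^0(\sO_X)=1$, so $X$ is non-empty and
connected.

There is no $\Ext^1$ between distinct summands of $\sL$. By
Lemma~\ref{criterion}, the map $\prod_i\Def_{\sO_Y(-in)}\to\Def_\sL$ is smooth,
whence $O_\sL\sim k$. Since $\Ext^1(\sL,\sE)=\Ext^2(\sE,\sL)=0$, we conclude by
Theorem~\ref{cone} and Lemma~\ref{ideal}.
\end{proof}

In the rest of this section $\operatorname{char}k\ne2$. To reach rank $2$ without
losing local freeness we use symplectic bundles. The next lemma will give
stability.

\begin{lemma}\label{stable}
Let $\Gamma$ be a smooth connected projective curve of genus $g\ge2$ with an
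ample line bundle $\sO_\Gamma(1)$. Let $\sV$ be a symplectic bundle of rank $4$
on $\Gamma$. For $n\gg0$, a general $\sigma\in H^0(\sV(n))$ defines a subbundle
$\sL=\sO_\Gamma(-n)\subset\sV$ for which $\sL^\perp/\sL$ is stable.
\end{lemma}

\begin{proof}
Choose $n_0$ such that $\sV(n_0)$ is globally generated. The line subbundles
$\sM\subset\sV$ of degree at least $-2g$ form a bounded family, which does not
depend on $n$. For each $\sM$, some section of $\sV(n_0)$ is not orthogonal to
$\sM$. So the sections of $\sV(n)$ orthogonal to $\sM$ form a subspace of
codimension at least $h^0(\sO_\Gamma(n-n_0))$. For $n\gg0$, a general $\sigma$ is
therefore orthogonal to no such $\sM$. It also vanishes nowhere.

Put $N=\deg\sO_\Gamma(n)$. Suppose that $\sL^\perp/\sL$, which has degree $0$,
has a line subbundle of degree $\mu\ge0$. Its inverse image
$\sW\subset\sL^\perp$ is a Lagrangian subbundle of $\sV$ of degree $\mu-N$. We
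have $\sigma\in H^0(\sW(n))$, and
\begin{equation}\label{nosub}
\Hom(\sM,\sW)=0\quad\text{for all line bundles $\sM$ of degree at least $-2g$.}
\end{equation}
We count the pairs $(\sW,\sigma)$ with these properties. By \eqref{nosub} and
Serre duality, $H^1(\sW^\vee)=0$ and $H^1(\sW^\vee(-x))=0$ for all
$x\in\Gamma$. So $\sW^\vee$ is globally generated, $S^2\sW^\vee$ is a quotient of
a sum of copies of $\sW^\vee$, and $H^1(S^2\sW^\vee)=0$. The scheme of Lagrangian
subbundles thus has dimension at most
$$h^0(S^2\sW^\vee)=3(N-\mu)+3(1-g)$$
at $\sW$. Next, $H^1(\sW(n))$ is dual to
$\Hom((\det\sW)(n)\otimes\omega_\Gamma^{-1},\sW)$, which vanishes by
\eqref{nosub}. Hence $h^0(\sW(n))=N+\mu+2(1-g)$. For each of the finitely many
possible $\mu\ge0$, the pairs form a family of dimension at most
$$4N-2\mu+5(1-g)<4N+4(1-g)\le h^0(\sV(n)).$$
A general $\sigma$ therefore belongs to no such pair.
\end{proof}

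\begin{proof}[Proof (of Theorem~\ref{threefold})]
Part (a) follows from Propositions~\ref{bundle} and \ref{curve}.

For (b) we use the deformation functor of a principal bundle under a smooth
affine group. By the usual cocycle computation, it has a hull, its tangent space
is $H^1$ of the adjoint bundle, and its obstructions lie in $H^2$ of that bundle.
All this is compatible with extension of the structure group. As in
Lemma~\ref{criterion}, an extension of the structure group which is surjective on
$H^1$ and injective on $H^2$ induces a smooth morphism. For a symplectic bundle
$\sV$, let $O^{\rm Sp}_\sV$ be the hull of its symplectic deformations. The
adjoint bundle is $S^2\sV$, where $ab$ acts by
$v\mapsto\langle a,v\rangle b+\langle b,v\rangle a$.

Take $\sE$ as in Proposition~\ref{bundle}, and give
$\sV=\sE(m)\oplus\sE^\vee(-m)$ its standard alternating form. Then
$$S^2\sV=(\sE\otimes\sE^\vee)\oplus(S^2\sE)(2m)\oplus(S^2\sE^\vee)(-2m).$$
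For $m\gg0$ the last two summands have no $H^1$. Hence
$O^{\rm Sp}_\sV\sim O_\sE\sim O_\sK$.

Now let $\sV$ be any symplectic bundle of rank $2r\ge4$. Since $2r>\dim Y$, a
general section of $\sV(n)$ vanishes nowhere for $n\gg0$. It gives a subbundle
$\sL=\sO_Y(-n)$ and a symplectic bundle $\sV'=\sL^\perp/\sL$ of rank $2r-2$. We
\emph{claim} that $O^{\rm Sp}_{\sV'}\sim O^{\rm Sp}_\sV$.

The pair $\sL\subset\sV$ is a principal bundle under the stabilizer
$P\subset{\rm Sp}_{2r}$ of a line. Its adjoint bundle is
$\mathcal P=\sL\cdot\sV+S^2(\sL^\perp)\subset S^2\sV$. The homomorphisms
$P\to{\rm Sp}_{2r}\times\mathbb G_m$ and $P\to{\rm Sp}_{2r-2}$ give exact
sequences
\begin{gather*}
0\to\mathcal P\to S^2\sV\oplus\sO_Y\to\sH om(\sL,\sV)\to0,\\
0\to\sL\otimes\sV\to\mathcal P\to S^2\sV'\to0 .
\end{gather*}
In the first of them the surjection is $(f,t)\mapsto(f-t)|_\sL$. For $n\gg0$ we
have $H^1(\sV(n))=H^2(\sV(-n))=0$. So the deformation functor of the $P$-bundle
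is smooth over $\Def^{\rm Sp}_\sV\times\Def_\sL$ and over
$\Def^{\rm Sp}_{\sV'}$. As $O_\sL\sim k$, the claim follows.

Repeating this step we reach a bundle $\sF$ of rank $2$ with trivial determinant
and $O^{\rm Sp}_\sF\sim O_\sK$. The map
${\rm SL}_2\times\mathbb G_m\to{\rm GL}_2$ is an isomorphism on Lie algebras.
Therefore
\begin{equation}\label{sl}
O_\sF\simeq O^{\rm Sp}_\sF\widehat\otimes O_{\rm Pic},
\end{equation}
and $O_\sF\sim O_\sK$.

It remains to make $\sF$ stable. Fix a smooth complete intersection curve
$\Gamma\subset Y$ of genus at least $2$. In the last step, where $\sV$ has rank
$4$, take $n$ so large that Lemma~\ref{stable} applies to $\sV|_\Gamma$ and that
$H^0(\sV(n))\to H^0(\sV(n)|_\Gamma)$ is surjective. Then $\sF|_\Gamma$ is stable
for a general section. If $\sF$ were not $\mu$-stable, there would be a non-zero
map $\sM\to\sF$ from a line bundle of non-negative degree. Its restriction to a
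general complete intersection of the same type as $\Gamma$ is non-zero. By
semicontinuity $\Hom(\sM|_\Gamma,\sF|_\Gamma)\ne0$, a contradiction.
\end{proof}

\begin{remark}\label{pic}
The isomorphism \eqref{sl} holds whether or not the Picard scheme is smooth. If
it is not, then no rank $2$ bundle with trivial determinant has a regular hull.
The structure sheaf of a point does have a regular hull. So
Theorem~\ref{threefold}(b) holds for all $\sK$ exactly when the Picard scheme is
smooth.
\end{remark}

\section{Reflexive sheaves on $\pp^3$ of diameter three}

We now take $Y=\pp^3$ and write $\sO=\sO_{\pp^3}$. Before proving
Theorem~\ref{three} we list some singularities to which it applies.

\begin{example}\label{examples}
The following satisfy condition (i) of Theorem~\ref{three}. They therefore occur
for smooth curves and for stable reflexive sheaves of diameter three. If
$\operatorname{char}k\ne2$, they also occur for stable bundles of rank $2$.

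(a) The completed local rings of any moduli scheme of stable sheaves on $\pp^3$,
whatever the rank and the dimension of the support.

(b) Those of $\Hilb(\pp^3)$ at any subscheme of dimension at most one, by
Lemma~\ref{ideal}. Isolated and embedded points are allowed.

(c) Those of the scheme of commuting triples of $n\times n$ matrices. This scheme
parametrizes sheaves of length $n$ on $\mathbb A^3\subset\pp^3$ together with a
basis of their sections, and forgetting the basis is smooth.

(d) Those of the varieties of complexes of vector spaces, of any length. Apply
Lemma~\ref{explicit}(b) to complexes of trivial bundles.

(e) The completed tensor product of any two rings satisfying (i). Apply
Theorem~\ref{cone} to the zero map $\sK\to\sK'[N]$ with $N\gg0$.
\end{example}

The optimality of the number three rests on the following result.

\begin{proposition}\label{arcs}
Let $\sK\in D(\pp^3)$ have amplitude in $[-1,0]$, and put $M=H^1_*(\sK)$. Suppose
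that $\fm^2M=0$ and ${}_0\!\Ext^2_R(M,M)=0$; both hold if $\diam M\le2$. Then
$\Ext^1(\sK,\sK)$ is spanned by integrable classes. Consequently the nilradical
of $O_\sK$ lies in the square of the maximal ideal.
\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{three})]
Clearly (iv) implies (i), and (iii) implies (i) by Lemma~\ref{ideal}.

We recall Beilinson's results \cite{Be}. Let $V$ be the dual of $R_1$, with basis
$e_0,\dots,e_3$. For $0\le i,j\le3$ we have
$$\Hom(\Omega^i(i),\Omega^j(j))=\textstyle\bigwedge^{i-j}V,\qquad
\Ext^n(\Omega^i(i),\Omega^j(j))=0\quad(n>0),$$
and composition is the exterior product. Note that $\Omega^3(3)\simeq\sO(-1)$.
Moreover, a coherent sheaf $\sS$ is quasi-isomorphic to a complex whose term in
degree $n$ is $\bigoplus_{j=0}^3H^{n+j}(\sS(-j))\otimes\Omega^j(j)$.

For $j=2$ or $3$, consider maps
\begin{equation}\label{window}
\Omega^j(j)^{a}\xrightarrow{\ \sum e_i\otimes A_i\ }\Omega^{j-1}(j-1)^{b}
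\xrightarrow{\ \sum e_i\otimes B_i\ }\Omega^{j-2}(j-2)^{c}.
\end{equation}
The coefficients of their composition are the matrices
$\pm(B_iA_l-B_lA_i)$, $i<l$. So the scheme of complexes \eqref{window} is
$Z(a,b,c)$ \emph{for both values of $j$}.

\medskip
(i) $\Rightarrow$ (ii). By Proposition~\ref{bundle} we have $\Lambda\sim O_\sE$
for a non-zero bundle $\sE$. After a twist, $\sE(-4)$ is globally generated and
$H^i(\sE(v))=0$ for $i>0$ and $v\ge-4$. Define $\sS$ by
$$0\to\sS\to H^0(\sE)\otimes\sO\to\sE\to0 .$$
A trivial bundle has hull $k$, and both $H^1(\sE)$ and
$\Ext^2(\sE,\sO)\simeq H^1(\sE(-4))^*$ vanish. Theorem~\ref{cone} gives
$O_\sS\sim O_\sE$. All cohomology groups of $\sS$ vanish. For $j=1,2,3$, the only
non-zero cohomology group of $\sS(-j)$ is $H^1(\sS(-j))=H^0(\sE(-j))$. Hence
$\sS$ is represented by a complex \eqref{window} with $j=3$ and
$$(a,b,c)=\big(h^0(\sE(-3)),\,h^0(\sE(-2)),\,h^0(\sE(-1))\big).$$
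Lemma~\ref{explicit}(b) now gives (ii).

\medskip
(ii) $\Rightarrow$ (iii). Regard $z$ as a complex \eqref{window} with $j=2$, and
enlarge it to
$$\sG:\qquad\Omega^2(2)^{a}\longrightarrow\Omega^1(1)^{b}\oplus\sO(-1)^{4c}
\longrightarrow\sO^{c},$$
placed in degrees $-1,0,1$. On the new summand the differential consists of $c$
copies of $(X_0,\dots,X_3)$. Since $\Hom(\Omega^2(2),\sO(-1))=0$, the scheme of
all differentials on these terms is
$$Z(a,b,c)\times\Hom(\sO(-1)^{4c},\sO^c).$$
Thus $O_\sG\sim\Lambda$ by Lemma~\ref{explicit}(b). The last map of $\sG$ is
surjective, so $\sG$ has amplitude in $[-1,0]$.

In the hypercohomology spectral sequence, the possible contributions to
$H^1(\sG(v))$ are
$$H^2(\Omega^2(2+v))^a,\qquad H^1(\Omega^1(1+v))^b,\qquad
\coker\big(H^0(\sG^0(v))\to H^0(\sO(v))^c\big).$$
They vanish unless $v=-2$, $-1$, $0$ respectively. For each of these three values
of $v$, all other cohomology groups of the terms of $\sG(v)$ vanish by Bott's
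formula. So $H^1_*(\sG)$ is concentrated in degrees $-2,-1,0$, where it has
dimensions $a,b,c$.

Next we replace $\sG$ by a bundle without changing $H^1_*$. Apply
Lemma~\ref{shorten} to $\sK=\sG^\vee[1]$, which has amplitude in $[-1,0]$, and
put $\sG_j=\sK_j^\vee[1]$. Then $\sG_0=\sG$, and $\sV=\sG_m$ is a vector bundle.
The dual triangles are
$$\sO(n_j)\to\sG_j\to\sG_{j-1}\xrightarrow{\ \sigma_j\ }\sO(n_j)[1].$$
They show that $H^1_*(\sG_j)\simeq H^1_*(\sG_{j-1})$. Moreover
\begin{align*}
\Ext^1(\sG_{j-1},\sO(n_j)[1])&=\Ext^1(\sO(-n_j),\sK_{j-1})=0,\\
\Ext^2(\sO(n_j)[1],\sG_{j-1})&=\Ext^2(\sK_{j-1},\sO(-n_j))=0,
\end{align*}
so Theorem~\ref{cone} applies to $\sigma_j$. We get $O_\sV\sim\Lambda$ and
$H^1_*(\sV)\simeq H^1_*(\sG)$. As this module is non-zero, $\sV$ has rank at
least $2$.

Proposition~\ref{curve} now gives a smooth connected curve $X$ with
$\widehat O_{\Hilb(\pp^3),(X)}\sim\Lambda$. By \eqref{bourbaki} we have
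$H^1_*(\sI_X(e))\simeq H^1_*(\sV)$, where $\sN=\sO(e)$. So $H^1_*(\sI_X)$ is
non-zero exactly in degrees $e-2$, $e-1$ and $e$.

\medskip
(ii) $\Rightarrow$ (iv). In the construction just made we may take $e\ge5$. Let
$l=1$ or $2$. By Riemann--Roch there is a non-zero element of
$\Ext^1(\sI_X(l),\sO)\simeq H^0(\omega_X(4-l))$. It has finitely many zeros,
because $X$ is integral. By \cite[Thm.~4.1]{Ha} it defines an extension
$$0\to\sO\to\sF\to\sI_X(l)\to0$$
with $\sF$ reflexive of rank $2$, and $H^1_*(\sF)\simeq H^1_*(\sI_X(l))$. The
curve $X$ is not planar, since $H^1_*(\sI_X)\neq0$. Hence $H^0(\sF(-1))=0$. As
$c_1(\sF(-1))=l-2\in\{-1,0\}$, the sheaf $\sF$ is stable \cite[Lemma~3.1]{Ha}.
Finally $H^1(\sF)=0$ and $\Ext^2(\sF,\sO)\simeq H^1(\sF(-4))^*=0$, because
$l<e-2$. Corollary~\ref{corserre} gives $O_\sF\sim\Lambda$, and $\sF(-1)$ is the
required sheaf.

\medskip
To see that $3$ is optimal, let $\operatorname{char}k=0$. Let $\Lambda$ be the
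completed local ring of $\Hilb(\pp^3)$ at a general point of Mumford's
generically non-reduced component of curves of degree $14$ and genus $24$
\cite{Mu}. Then $\Lambda_{\rm red}$ is regular and $\Lambda$ is not. So $\Lambda$
has a nilpotent element outside the square of its maximal ideal. This property
depends only on the singularity type, and Proposition~\ref{arcs} excludes it for
curves and reflexive sheaves of diameter at most $2$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{arcs})]
If $\diam M\le2$, then $M$ vanishes in the degrees of its minimal second
syzygies, so ${}_0\!\Ext^2_R(M,M)=0$. The assertion on the nilradical follows
from the one on integrable classes, since a homomorphism to $k[[t]]$ kills
nilpotents.

A class $\xi\in\Ext^1(\sK,\sK)$ induces $R$-linear maps of degree zero
$$u(\xi):H^0_*(\sK)\to M,\qquad v(\xi):M\to H^2_*(\sK).$$
We show that $\Ext^1(\sK,\sK)=\ker u+\ker v$, and that each kernel is spanned by
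integrable classes.

\medskip
\emph{A complex of split bundles.} We use Horrocks' construction. The object
$\sK'=\sK^\vee[1]$ is a two-term complex of bundles in degrees $-1,0$, so
$H^0_*(\sK')$ is finitely generated. Choose a split bundle $\sL$ and a map
$\sL\to\sK'$ which is surjective on $H^0_*$, and hence on $\sH^0$. Its cone is
$\sE[1]$ for a bundle $\sE$ with $H^1_*(\sE)=0$. Then $H^0_*(\sE)$ has depth at
least $3$, hence projective dimension at most $1$. So $\sK'$ is represented by a
complex of split bundles in degrees $-2,-1,0$. Dualizing, we see that $\sK$ is
the sheafification of a complex of graded free $R$-modules
$$L:\qquad L^{-1}\xrightarrow{\ \alpha\ }L^0\xrightarrow{\ \beta\ }L^1 .$$
We have $M=\coker\beta$, $H^0_*(\sK)=\ker\beta/\im\alpha$ and
$H^2_*(\sK)\subset H^3_*(\widetilde L^{-1})$.

Split bundles have only $H^0$ and $H^3$. The spectral sequence computing
$\Ext^*(\sK,\sK)$ from the terms of $\widetilde L$ therefore gives an exact
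sequence
$$H^1({}_0\!\Hom_R^\bullet(L,L))\to\Ext^1(\sK,\sK)\to
{}_0\!\Hom_R\big(L^1,H^3_*(\widetilde L^{-1})\big).$$
The last map sends $\xi$ to the composition
$$L^1\twoheadrightarrow M\xrightarrow{\ v(\xi)\ }H^2_*(\sK)\hookrightarrow
H^3_*(\widetilde L^{-1}).$$
Thus $\ker v$ consists of the classes of the \emph{cocycles} $(\alpha',\beta')$,
that is, of the pairs of maps of degree zero with $\beta'\alpha+\beta\alpha'=0$.

\medskip
\emph{The two kernels span.} Consider the sequence
$$0\to H^0_*(\sK)\to L^0/\im\alpha\to\im\beta\to0 .$$
We have ${}_0\!\Ext^1_R(\im\beta,M)={}_0\!\Ext^2_R(M,M)=0$. So every map
$H^0_*(\sK)\to M$ of degree zero extends to $L^0/\im\alpha$, and then lifts to
some $\beta':L^0\to L^1$. Since $\im(\beta'\alpha)\subset\im\beta$, we can
complete $\beta'$ to a cocycle. Hence $u$ maps $\ker v$ onto
${}_0\!\Hom_R(H^0_*(\sK),M)$, and $\Ext^1(\sK,\sK)=\ker u+\ker v$.

\medskip
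\emph{The kernel of $v$.} Here we use only $\fm^2M=0$. Choose a complement $G_i$
of $(\fm M)_i$ in $M_i$. Then $M$ is the direct sum of the submodules
$M^{(i)}=G_i\oplus(\fm M)_{i+1}$, and $M^{(i)}$ is generated in degree $i$. Let
$\beta_i:P_i\to Q_i$ be a minimal free presentation of $M^{(i)}$. It is injective
in degrees $\le i+1$ and surjective in degrees $\ge i+2$. After removing a
contractible summand of $L$, we may assume
$$L^0=P\oplus\bigoplus_iP_i,\qquad L^1=\bigoplus_iQ_i,\qquad
\beta=\Big(0,\bigoplus_i\beta_i\Big).$$

Decompose a cocycle according to the targets of its two maps. The piece
$(\alpha',0)$ with $\im\alpha'\subset P$ is tangent to the family
$(\alpha+t\alpha',\beta)$. Each remaining piece is a cocycle $(\alpha',\beta')$
with $\im\alpha'\subset P_i$ and $\im\beta'\subset Q_i$ for one $i$. Write
$\beta'=\gamma+\gamma'$, where $\gamma'$ vanishes on $P_i$ and $\gamma$ vanishes
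on the other summands of $L^0$.

Let $a_0:L^{-1}\to P_i$ be the component of $\alpha$. Since $\beta_ia_0=0$, it
vanishes on the basis elements of $L^{-1}$ of degree $\le i+1$. As $\beta_i$ is
surjective in degrees $\ge i+2$, we can choose successively maps
$a_n:L^{-1}\to P_i$ which vanish on those basis elements and satisfy
$\beta_ia_n=-\gamma a_{n-1}$. Then
$$\Big(\alpha+\sum_{n\ge1}t^na_n,\ \beta+t\gamma\Big)$$
is a formal family of complexes with tangent vector $(a_1,\gamma)$. The
difference $(\alpha'-a_1,\gamma')$ is a cocycle with
$\gamma'(\alpha'-a_1)=0$. So
$$\big(\alpha+t(\alpha'-a_1),\ \beta+t\gamma'\big)$$
is a family of complexes as well. By Lemma~\ref{explicit}(a), $\ker v$ is spanned
by integrable classes.

\medskip
\emph{The kernel of $u$.} By Serre duality, $H^i_*(\sK')$ is the graded $k$-dual
of $H^{2-i}_*(\sK)$, up to a twist. Hence $\fm^2H^1_*(\sK')=0$. Moreover the
duality isomorphism $\Ext^1(\sK,\sK)\simeq\Ext^1(\sK',\sK')$ takes the kernel of
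$u$ for $\sK$ to the kernel of $v$ for $\sK'$. By the previous step, the latter is
spanned by tangent vectors of formal families of complexes of split bundles.
Dualizing these families and using Lemma~\ref{explicit}(a) completes the proof.
\end{proof}

\begin{remark}
At a general closed point of an irreducible component of a scheme of finite
type, the reduced local ring is regular. If the nilradical lies in the square of
the maximal ideal, the local ring itself is then regular. So
Proposition~\ref{arcs} shows that a component of the Hilbert scheme of space
curves, or of the moduli scheme of stable reflexive sheaves on $\pp^3$, is
generically smooth if its general member satisfies $\fm^2M=0$ and
${}_0\!\Ext^2_R(M,M)=0$. This includes the case $\diam M=2$ conjectured in
\cite{K1}.
\end{remark}

\end{document}
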